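\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\lr{\leftrightarrow}

\title{Persistence exponent for random walks in fractal media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 60G18; 60K35; 82B41}
\keywords{Persistence, one-sided exit problem, uniform spanning tree, incipient infinite cluster, effective resistance, spectral dimension}

\begin{document}

\begin{abstract}
For a process with stationary increments and scaling exponent $H$, the standard prediction for the persistence exponent is $1-H$. We compute this exponent for a coordinate of the simple random walk in a random fractal medium. Under general assumptions it equals $\min(1-H,d_s/2)$, where $d_s$ is the spectral dimension. The prediction is therefore correct exactly when the resistance exponent of the medium is at most $1$. In particular, the walk on the uniform spanning tree of $\ZZ^2$ stays in a half-plane for $n$ steps with annealed probability $n^{-8/13+o(1)}$, although $1-H=9/13$. We also treat the uniform spanning tree of $\ZZ^3$ and the incipient infinite cluster of planar critical percolation.
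\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $S\subset\{-1,0,1\}^d\setminus\{0\}$ be a symmetric set containing the unit vectors. Let $\omega$ be a random subgraph of the lattice with vertex set $\ZZ^d$ and edges $\{x,x+v\}$, $v\in S$. The edges of $\omega$ are called open. We denote by $\PP^*$ the law of $\omega$, and we suppose that the cluster $\cC$ of the origin is infinite. Given $\omega$, let $\{X_n;n\ge0\}$ be the simple random walk on $\cC$ started at $0$. The joint (annealed) law of the medium and the walk is denoted by $\bP$. We fix a non-zero linear form $h$ on $\RR^d$, called the height, and put
\[
M_n=\max_{0\le i\le n}h(X_i).
\]
The walk models a tracer particle in a disordered medium. When $\cC$ is a critical percolation cluster, it is de Gennes' ant in the labyrinth. Under $\bP$ the process $h(X_n)$ is neither Markovian nor Gaussian, and it moves anomalously slowly. We study its {\it persistence probability}
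\[
F_a(n):=\bP[M_n\le a],\qquad a\ge0,
\]
which is the probability that the tracer has not been absorbed by a wall at time $n$. When $F_a(n)=n^{-\theta+o(1)}$, the number $\theta$ is the {\it persistence exponent}. See \cite{AS,BMS} for surveys.

For non-Markovian processes, the main general rule is that a process with stationary increments, of order $n^H$ at time $n$, should have $\theta=1-H$ (see \cite{Krug,Maj}). Molchan \cite{Mol} proved it for fractional Brownian motion, and sharper estimates were obtained in \cite{Aur,AGP,Mon,Sharp}. For tracers in layered random flows, that is, for random processes in Brownian scenery, it was proved in \cite{CGPS}, and under general assumptions by Castell, Guillotin-Plantard and Watbled \cite{CGW}. Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} related persistence to the growth of the expected maximum for general processes with stationary increments (see also \cite{GP}), and this led to the rule for Hermite processes \cite{AM}. The rule has exceptions: iterated Brownian motion has $H=1/4$ and $\theta=1/2$ \cite{Bau}. To our knowledge, the exponent has not been determined for walks on spanning trees or on critical clusters. Their increments are stationary (after a harmless time change), but the Gaussian comparison and correlation inequalities used in the works above are not available.

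We determine the exponent for a class of media containing these examples, and we find exactly when the rule $\theta=1-H$ holds in this class.

We write $|x|$ for the supremum norm, $B(x,r)=\{y\in\ZZ^d:|y-x|\le r\}$, $B(r)=B(0,r)$ and, for integer $r$, $\partial B(x,r)=\{y:|y-x|=r\}$. Connection by an open path is denoted by $\lr$. The $\sigma$-field generated by the edges with both ends in $U$ is $\cF(U)$. Open edges have unit resistance. The effective resistance in $\omega$ is $R$, and $R_U$ is the effective resistance in the restriction of $\omega$ to $U$. The assumptions involve a second law $\PP$ for the medium. For spanning trees $\PP=\PP^*$, while for percolation $\PP$ is the unconditioned measure. Events $E_r$ hold {\it with overwhelming probability} (w.o.p.) if $\PP[E_r^c]=O(r^{-A})$ for every $A>0$. We assume that there are $D\in(0,d]$, $\zeta>0$, $\kappa\ge2$ and $C<\infty$ such that the following holds for every $\eps>0$.
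\begin{description}
\item[(H1)] $\PP$ is translation invariant. Under $\PP^*$, the cluster $\cC$ is infinite and
\[
\EE^*\sum_{x\in\cC}f(\omega,0,x)=\EE^*\sum_{x\in\cC}f(\omega,x,0)
\]
for every measurable $f\ge0$ invariant under simultaneous translation of its arguments;
\item[(H2)] W.o.p., at most $r^{D+\eps}$ points $x\in B(r)$ satisfy $x\lr\partial B(x,r)$. Moreover, for large $r$, $\PP^*[E]\le r^{d-D+\eps}\,\PP[E]$ for all $E\in\cF(B(r))$;
\item[(H3)] $\PP[E\cap E']\le C\,\PP[E]\,\PP[E']$ for all $r\ge1$, $E\in\cF(B(r))$ and $E'\in\cF(B(\kappa r)^c)$;
\item[(H4)] W.o.p., $B(r)$ contains at most $r^\eps$ vertex-disjoint open paths of diameter at least $\eps r$;
\item[(H5)] W.o.p., $R(0,\partial B(r))\ge r^{\zeta-\eps}$, and $R_{B(\kappa r)}(x,y)\le r^{\zeta+\eps}$ for all $x,y$ connected inside $B(r)$.
\end{description}
Thus $D$ is the fractal dimension of the medium and $\zeta$ is its resistance exponent. We can now state the main theorem.

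\begin{thm}\label{main}
Suppose that (H1)--(H5) are satisfied, and let $H=1/(D+\zeta)$. Then $\bE[M_n]=n^{H+o(1)}$ and, for every $a\ge0$,
\begin{equation}\label{eqmain}
F_a(n)=n^{-\theta+o(1)},\qquad\text{where}\quad\theta=\min(1-H,\;DH).
\end{equation}
In particular, $\theta=1-H$ if and only if $\zeta\le1$.
\end{thm}

The number $d_s=2DH$ is the spectral dimension given by the Einstein relations. In the three examples below, the return probability is known to decay as $n^{-d_s/2+o(1)}$ \cite{BM,ACHS,DMMY}.

\begin{thm}\label{examples}
For every direction $h$ and every $a\ge0$, one has $F_a(n)=n^{-\theta+o(1)}$ in the following cases.
\begin{enumerate}
\item On the uniform spanning tree of $\ZZ^2$, with $\theta=8/13$. Here $1-H=9/13$.
\item On the uniform spanning tree of $\ZZ^3$, with $\theta=3/(3+\beta)<1-H$. Here $\beta\in(1,5/3]$ is the growth exponent of loop-erased random walk.
\item On the incipient infinite cluster of site percolation on the triangular lattice, with
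\[
\theta=\frac{91/48-(1-\zeta)_+}{91/48+\zeta}.
\]
Here $\zeta$ is the resistance exponent constructed in \cite{DMMY}.
\end{enumerate}
\end{thm}

The exponent for percolation is not explicit. Numerically $\zeta\approx0.98$ \cite{Gra}, which would put this model just on the side where $\theta=1-H$. On spanning trees the answer is sensitive to the form of the constraint. In $\ZZ^2$, the first coordinate of the walk stays non-positive with probability $n^{-8/13+o(1)}$, but it stays strictly negative with probability $n^{-9/13+o(1)}$ (Remark \ref{strict}).

The second term in \eqref{eqmain} comes from dead ends. With probability about $(n^H)^{-D}$, the origin is the highest point of a dead end of diameter $n^H$, and the walk then survives at no cost. We turn this into a lower bound valid under (H1) alone (Lemma \ref{universal}). The main work is the upper bound. We classify starting points by the size $s$ of the dead end near whose top they lie. We show that a box of side $s$ contains very few such points (Proposition \ref{few}). An inequality for records (Lemma \ref{records}) then bounds their contribution by about $s^{\zeta-1}n^{H-1}$. The extreme cases $s=1$ and $s=n^H$ give the two terms of \eqref{eqmain}. High-dimensional media, for which (H4) fails, are not covered by the upper bound.

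In Section \ref{sec:ex} we check the assumptions for the three examples, so that Theorem \ref{examples} follows from Theorem \ref{main}. Section \ref{sec:aux} contains the estimates on records, on the displacement and on dead ends. Theorem \ref{main} is proved in Section \ref{sec:proof}.

We use standard facts on electrical networks and spanning trees from \cite{LP}. Two remarks will be used without further comment. An event holding w.o.p.\ holds simultaneously for polynomially many translates. By (H2), if it depends on a box of polynomial size, it also holds with overwhelming probability under $\PP^*$.

\section{Some examples}\label{sec:ex}

\subsection{Uniform spanning trees}
Let $d\in\{2,3\}$ and let $\PP=\PP^*$ be the limit, as $N\to\infty$, of the uniform measure on spanning trees of $B(N)$, with nearest-neighbour edges. It is the law of a translation invariant spanning tree of $\ZZ^d$ \cite{Pem}. Let $\beta$ be the growth exponent of loop-erased random walk. It equals $5/4$ for $d=2$ \cite{Ken} and belongs to $(1,5/3]$ for $d=3$ (see \cite{Shi}). We begin with a proof of (H3).

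\begin{lem}\label{mixing}
The uniform spanning tree satisfies (H3) with $\kappa=4$.
\end{lem}

\begin{proof}
We may take $r$ integer. Let $G$ be the graph induced on $\{r\le|x|\le4r\}$, with the edges inside $\partial B(r)$ removed. It is connected. For partitions $\alpha$ of $\partial B(r)$ and $\xi$ of $\partial B(4r)$, let $Z(\alpha,\xi)$ be the number of spanning trees of $G$ after each block has been identified to a point. Write $\mathsf f$ for a partition into singletons and $\mathsf w$ for a partition with one block.

Consider the uniform spanning tree of $B(N)$, $N>4r$, and condition on the edges not contained in $B(4r)$. They induce a partition $\xi$. The possible configurations in $B(r)$ are the forests all of whose components meet $\partial B(r)$. The conditional probability of such a forest is proportional to $Z(\alpha,\xi)$, where $\alpha$ is the partition it induces. It is therefore enough to prove that
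\begin{equation}\label{cross}
1\le g(\alpha,\xi):=\frac{Z(\alpha,\mathsf f)\,Z(\mathsf f,\xi)}{Z(\alpha,\xi)\,Z(\mathsf f,\mathsf f)}\le C,
\end{equation}
with $C$ independent of $r$. Indeed, any two of the conditional laws are then within a factor $C^2$ of each other, and (H3) follows on letting $N\to\infty$.

Identifying two vertices multiplies the number of spanning trees by the effective resistance between them. By Rayleigh's monotonicity, $g$ does not decrease when two blocks of $\alpha$, or of $\xi$, are merged. Hence $1\le g\le g(\mathsf w,\mathsf w)$.

Fix $x_0\in\partial B(r)$. For a function $f$ on $\partial B(r)$ with $f(x_0)=0$, let $Q_\xi(f)$ be the least Dirichlet energy of an extension of $f$ to $G$ which is constant on each block of $\xi$. The matrix-tree theorem and the Schur complement formula give $Z(\mathsf f,\xi)/Z(\mathsf w,\xi)=\det Q_\xi$. Thus
\[
g(\mathsf w,\mathsf w)=\det Q_{\mathsf w}/\det Q_{\mathsf f}.
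\]
Let $u_f$ be the minimizer for $Q_{\mathsf f}(f)$. Let $\bar u$ be its mean and $\cE_\Sigma(u_f)$ its energy on the shell $\Sigma=\{2r\le|x|\le3r\}$. With $\chi(x)=1\wedge(3-|x|/r)_+$, the function $\bar u+\chi(u_f-\bar u)$ extends $f$ and is constant on $\partial B(4r)$. The Poincar\'e inequality on $\Sigma$ then yields
\[
Q_{\mathsf w}(f)\le Q_{\mathsf f}(f)+C\,\cE_\Sigma(u_f).
\]
Let $(f_i)$ be an orthonormal basis for $Q_{\mathsf f}$. Since $\ln\det(I+T)\le\operatorname{tr}T$ for $T\ge0$,
\[
\ln g(\mathsf w,\mathsf w)\le C\sum_{e\subset\Sigma}\sum_i|\nabla u_{f_i}(e)|^2
=C\sum_{e\subset\Sigma}\ \sup_{Q_{\mathsf f}(f)=1}|\nabla u_f(e)|^2 .
\]
The function $u_f$ is harmonic on $\{r<|x|<4r\}$. The mean value inequality, applied to its discrete derivatives, gives $|\nabla u_f(e)|^2\le Cr^{-d}Q_{\mathsf f}(f)$ for every edge $e$ of $\Sigma$. There are $O(r^d)$ such edges, and \eqref{cross} follows.
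\end{proof}

\begin{lem}
The uniform spanning tree of $\ZZ^d$, $d\in\{2,3\}$, satisfies (H1)--(H5) with $D=d$ and $\zeta=\beta$.
\end{lem}

\begin{proof}
(H1) and (H2) are immediate, and (H3) is Lemma \ref{mixing}. Let $\cB(x,\rho)$ be the ball for the graph distance of the tree. For every $\eps>0$, w.o.p.,
\begin{equation}\label{ustinput}
\cB(0,r^{\beta-\eps})\subset B(r),\qquad|\cB(0,r^\beta)|\ge r^{d-\eps},\qquad R(0,\partial B(r))\ge r^{\beta-\eps}.
\end{equation}
For $d=2$, see Theorems 1.1(a), 1.2 and 3.1(b) of \cite{BM}. For $d=3$, see Proposition 6.1 and Theorem 1.6 of \cite{ACHS}. The latter gives the volume bound and $R(0,\cB(0,\rho)^c)\ge\rho^{1-\eps}$ w.o.p., which together with the inclusion implies the third estimate. In all these results the exceptional probabilities are stretched exponential.

Fix $\eps\in(0,1)$, take a small $\eta>0$, and put $\rho=r^{\beta-\eta}$. By \eqref{ustinput}, w.o.p.\ every $x\in B(r)$ satisfies
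\[
\cB(x,10\rho)\subset B(x,\eps r/2),\qquad|\cB(x,\rho/2)|\ge r^{d-2d\eta}.
\]
Take a maximal subset of $B(r)$ whose points are at graph distance more than $\rho$ from each other. The balls of radius $\rho/2$ around them are disjoint and lie in $B(2r)$. So $B(r)$ is covered by $N\le Cr^{2d\eta}$ balls $\cB(\cdot,\rho)$.

A self-avoiding path in a tree has at most $2\rho+1$ vertices in each such ball. If it lies in $B(r)$, its length is thus at most $N(2\rho+1)$, which is less than $r^{\beta+\eps}$ for small $\eta$. With \eqref{ustinput}, this proves (H5).

A path of diameter at least $\eps r$ has two vertices at graph distance more than $10\rho$, so it meets two disjoint balls of the covering. Two disjoint paths cannot meet the same pair of disjoint balls, since this would create a cycle. There are therefore at most $N^2$ disjoint such paths in $B(r)$, and (H4) follows.
\end{proof}

\subsection{Planar critical percolation}
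We identify the triangular lattice with $\ZZ^2$, taking $S=\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. Under $\PP$ the sites are open independently with probability $1/2$, and an edge is open when both its ends are. Let $\pi(r)=\PP[0\lr\partial B(r)]$, so that $\pi(r)=r^{-5/48+o(1)}$ \cite{LSW}. Kesten's incipient infinite cluster \cite{Kes} has law $\PP^*=\lim_N\PP[\,\cdot\,|\,0\lr\partial B(N)]$. We use the FKG and BK inequalities, the Russo--Seymour--Welsh (RSW) estimates and the quasi-multiplicativity of $\pi$ (see \cite{Nol}). We also use one result of the recent preprint \cite[Corollary 1.3]{DMMY}: there is $\zeta\in[3/4,4/3]$ such that, for all $\eps,A>0$,
\begin{equation}\label{dmmy}
\PP^*\big[R(0,\partial B(r))\notin[r^{\zeta-\eps},r^{\zeta+\eps}]\big]=O(r^{-A}).
\end{equation}

\begin{lem}
Critical site percolation on the triangular lattice satisfies (H1)--(H5) with $D=91/48$ and with the exponent $\zeta$ of \eqref{dmmy}.
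\end{lem}

\begin{proof}
Let $E$ be a cylinder event on which $0\lr x$. The probabilities of $E\cap\{0\lr\partial B(N)\}$ and $E\cap\{x\lr\partial B(x,N)\}$ differ by at most $\pi(N-|x|)-\pi(N+|x|)$. This is $o(\pi(N))$ along a subsequence, because $\pi$ does not decay exponentially. Hence $E$ and its translate by $-x$ have the same probability under $\PP^*$, which gives (H1). Independence gives (H3). A path of diameter at least $\eps r$ in $B(r)$ crosses one of $O(\eps^{-2})$ annuli of fixed aspect ratio, so RSW and BK give (H4).

For $r\ge2$ and an event $E$ depending on the sites of $B(r)$, we have
\begin{equation}\label{compare}
r^{-C}\,\PP[E,\ 0\lr\partial B(r)]\le\PP^*[E]\le C\,\PP[E]/\pi(r).
\end{equation}
The upper bound follows from quasi-multiplicativity. For the lower bound, RSW and FKG show that any given open site of $\partial B(r)$ is joined to $\partial B(N)$ outside $B(r)$ with probability at least $r^{-C}\pi(N)$. The number of $x\in B(r)$ with $x\lr\partial B(x,r)$ has $m$-th moment at most $C_m(r^2\pi(r))^m$ \cite{BCKS,Kiss}. With \eqref{compare}, this proves (H2). The first half of (H5) follows from \eqref{dmmy} and \eqref{compare}.

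For the second half we create a pivotal site. Put
\[
U=\{x\in B(r):x_1\le0\},\qquad K=\{x:x_1\ge1,\ |x_2|\le(x_1-1)/2\},\qquad z=(1,0).
\]
Fix $x\in U$ and $t=r^{\zeta+\eps}$, and consider the following events.
\begin{itemize}
\item $E$: $x$ is connected to $0$ inside $U$, and $R_{B(2r)\setminus K}(x,0)>t$.
\item $E'$: a path of closed sites in $B(2r)\setminus(U\cup K)$ joins $(1,1)$ to $(1,-1)$.
\item $E''$: an open path in $K$ joins $z$ to $\partial B(5r)$.
\end{itemize}
By RSW and FKG, $E'$ and $E''$ have probability at least $r^{-C}$. Given the sites of $U$, both $E$ and $E'$ are decreasing, and $E'$ does not depend on these sites. The event $E''$ is independent of $E\cap E'$. Therefore
\[
\PP[E\cap E'\cap E'']\ge r^{-2C}\,\PP[E].
\]
On this intersection, the closed path and $z$ form a circuit which surrounds $U$ and leaves $K\setminus\{z\}$ outside. Every open path from $x$ to $\partial B(x,4r)$ stays in $B(2r)\setminus K$ until it visits $z$. It arrives at $z$ from $(0,0)$ or $(0,1)$, and these two sites are adjacent. Contracting a unit edge lowers a resistance by at most $1$, so
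\[
x\lr\partial B(x,4r)\qquad\text{and}\qquad R(x,\partial B(x,4r))\ge t-1 .
\]
By \eqref{compare} and \eqref{dmmy}, this has probability $O(r^{-A})$ for every $A$. The same is then true of $E$. Hence, w.o.p., $R_{B(2r)}(x,0)\le r^{\zeta+\eps}$ for all $x$ connected to $0$ inside $U$.

Now let $x$ and $y$ be joined by an open path in $B(r)$, and let $v$ be a vertex of this path with largest first coordinate. Apply the preceding statement, translated by $v$ and with $2r$ in place of $r$, to $x$ and to $y$. The triangle inequality for the resistance gives $R_{B(5r)}(x,y)\le2(2r)^{\zeta+\eps}$. This proves (H5) with $\kappa=5$.
\end{proof}

\section{Auxiliary statements on the walk and on the medium}\label{sec:aux}

We normalize $h$ so that the absolute values of its coefficients add up to $1$. Then $|h(x)|\le|x|$, and some unit lattice vector $e$ has $h(e)\ge1/d$.

Let $q=|S|$. From now on $X$ is the {\it lazy} walk, which picks $v\in S$ uniformly and makes the step $v$ only if the corresponding edge is open. It is a time change of the simple walk. It makes at most $n$ moves in $n$ steps, and at least $n$ moves in $2qn$ steps except with probability $e^{-cn}$. It is therefore enough to prove Theorem \ref{main} for this walk. Its law given $\omega$, when started at $x$, is denoted by $P_x$, and $T_y=\min\{i\ge0:X_i=y\}$.

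We extend $X$ to negative times by a second walk started at $0$, independent of the first given $\omega$. The transition probabilities are symmetric. By (H1), the law under $\bP$ of
\[
\big(\omega-X_i,\ (X_{i+l}-X_i)_{l\in\ZZ}\big)
\]
does not depend on $i$. It is also invariant under $l\mapsto-l$. We call these properties stationarity and reversibility.

\subsection{Records}
The first bound in the next lemma is the record argument of \cite{AGP,GP}. The second one compares persistence with returns to the origin. It cuts a loop at its highest point, as in classical fluctuation theory.

\begin{lem}\label{universal}
Under (H1), for every $n\ge1$,
\[
\sum_{i=0}^nF_0(i)\ \ge\ \max\Big(\bE[M_n],\ \sum_{i=0}^n\bP[X_i=0]\Big).
\]
\end{lem}

\begin{proof}
By stationarity and reversibility,
\begin{equation}\label{strictrec}
\bE[M_i-M_{i-1}]\le\bP[h(X_i)>M_{i-1}]=\bP[h(X_l)<0,\ 1\le l\le i]\le F_0(i),
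\end{equation}
which gives the first bound. Next, put
\[
f(\omega,v,x)=\sum_{i=0}^nP_v\Big[X_i=x,\ \max_{0\le l\le i}h(X_l)\le h(v)\Big].
\]
Suppose that $X_i=0$, and let $v$ be a highest point among $X_0,\dots,X_i$. Between the times $T_v$ and $i$, the walk goes from $v$ to $0$ without exceeding the height $h(v)$. The strong Markov property at $T_v$ gives
\[
\sum_{i=0}^nP_0[X_i=0]\le\sum_{v\in\cC}f(\omega,v,0).
\]
By (H1), the expectation of the right-hand side is $\EE^*\sum_{v\in\cC}f(\omega,0,v)=\sum_{i=0}^nF_0(i)$.
\end{proof}

The next lemma goes in the opposite direction. It says that the walk cannot often be close to its running maximum at points from which it climbs easily.

\begin{lem}\label{records}
Assume (H1). Let $A=A(\omega)\subset\ZZ^d$ satisfy $A(\omega-x)=A(\omega)-x$. For integers $n,\ell\ge1$ and $a\ge0$, put
\[
u=P_0[M_n\le a],\qquad\tau=\min\{i\ge1:X_i=0\text{ or }|X_i|=\ell\},\qquad\Gamma=E_0[(M_\tau-a)_+].
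\]
Then, for every $N>0$,
\[
\EE^*\big[\ind_{0\in A}\,u\,\Gamma\big]\le N\,\frac{\bE[M_n]}n+|B(\ell)|\ \PP^*\big[|A\cap B(\ell)|>N\big].
\]
\end{lem}

\begin{proof}
Let
\[
\Delta_i=\Big(h(X_{i+1})-\max_{i-n\le l\le i}h(X_l)\Big)_+\in[0,1].
\]
By stationarity, $\bE[\Delta_0]=\bE[M_{n+1}-M_n]$. The left-hand side is non-increasing in $n$, so $\bE[\Delta_0]\le\bE[M_n]/n$.

Let $W$ be the event that $h(X_l)\le a$ for $-n\le l\le0$. Given $\omega$, it has probability $u$ and is independent of the future of the walk. On $W$ we have $\Delta_i\ge(a\vee M_{i+1})-(a\vee M_i)$ for $i\ge0$, hence $\sum_{0\le i<\tau}\Delta_i\ge(M_\tau-a)_+$. Shifting the $i$-th term by $i$, we obtain
\begin{align*}
\EE^*\big[\ind_{0\in A}\,u\,\Gamma\big]&\le\sum_{i\ge0}\bE\big[\Delta_i;\ 0\in A,\ i<\tau\big]\\
&\le\sum_{i\ge0}\bE\big[\Delta_0;\ X_{-i}\in A\cap B(\ell),\ X_l\ne X_{-i}\text{ for }-i<l\le0\big].
\end{align*}
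The indices $i$ for which the last event occurs give distinct points $X_{-i}$. The sum is therefore at most $\bE[\Delta_0\,|A\cap B(\ell)|]$, and the lemma follows.
\end{proof}

\subsection{Displacement and return probability}
We use the forward-backward martingale decomposition of Lyons and Zheng, in the discrete form of \cite{NPSS}. Related arguments were applied to critical percolation in \cite{GL}.

\begin{lem}\label{displacement}
Under (H1), (H2), (H4) and (H5),
\[
\bE\Big[\max_{0\le i\le n}|X_i|^2\Big]\le n^{2H+o(1)}\qquad\text{and}\qquad\bP[X_{2n}=0]\ge n^{-DH-o(1)}.
\]
\end{lem}

\begin{proof}
Let $r=\lceil n^H\rceil$, and let $\cE$ be the Dirichlet energy on the open edges. For $y\in\ZZ^d$, let $\psi_y$ minimize $\cE$ among the functions equal to $1$ on $B(y,r)$ and to $0$ on $\{x:|x-y|\ge3r\}$. We set $\psi_y=0$ on the clusters which meet neither set. We first show that
\begin{equation}\label{energy}
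\EE[\cE(\psi_0)]\le r^{-\zeta+o(1)}.
\end{equation}
By (H4) and Menger's theorem, w.o.p.\ there is a set $V\subset B(2r)$ with $|V|\le r^\eps$ which meets every open path from $B(r)$ to $\partial B(2r)$. By (H5), w.o.p.\ there is for each $v\in V$ a function with values in $[0,1]$ and energy at most $r^{-\zeta+\eps}$, equal to $1$ at $v$ and to $0$ at distance $r$ or more from $v$. Take the maximum of these functions, and raise it to $1$ on the vertices joined to $B(r)$ by an open path avoiding $V$. The second operation does not increase the energy. Thus $\cE(\psi_0)\le r^{-\zeta+2\eps}$ w.o.p. Since always $\cE(\psi_0)\le Cr^d$, we get \eqref{energy}.

Define
\[
Z(x)=\sum_y\psi_y(x)\ge r^d,\qquad\varphi(x)=\frac1{Z(x)}\sum_y\psi_y(x)\,y\in\RR^d .
\]
Then $|\varphi(x)-x|\le3r$, and $\varphi$ commutes with translations. For $v\in S$,
\[
\varphi(v)-\varphi(0)=\frac1{Z(v)}\sum_{|y|\le3r}\big(\psi_y(v)-\psi_y(0)\big)\big(y-\varphi(0)\big).
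\]
By the Cauchy--Schwarz inequality,
\[
E_0\big[|\varphi(X_1)-\varphi(0)|^2\big]\le Cr^{2-d}\sum_{v:\{0,v\}\text{ open}}\ \sum_y\big(\psi_y(v)-\psi_y(0)\big)^2 .
\]
The double sum is $\cF(B(6r))$-measurable. By translation invariance, its mean under $\PP$ is $2\EE[\cE(\psi_0)]$. So (H2) and \eqref{energy} give
\[
\sigma^2:=\bE\big[|\varphi(X_1)-\varphi(X_0)|^2\big]\le r^{2-D-\zeta+o(1)}.
\]

Let $g(x)=E_x[\varphi(X_1)]$, $\xi_i=\varphi(X_{i+1})-g(X_i)$ and $\xi_i'=\varphi(X_{i-1})-g(X_i)$. By stationarity and reversibility, $(\xi_1,\dots,\xi_n)$ and $(\xi'_n,\dots,\xi'_1)$ are martingale differences with second moments at most $C\sigma^2$. Moreover,
\[
\sum_{i=1}^l(\xi_i-\xi_i')=\varphi(X_{l+1})+\varphi(X_l)-\varphi(X_1)-\varphi(X_0).
\]
This differs from $2(\varphi(X_l)-\varphi(X_0))$ by two one-step increments. Doob's inequality therefore gives
\[
\bE\Big[\max_{l\le n}|\varphi(X_l)-\varphi(X_0)|^2\Big]\le Cn\sigma^2\le r^{2+o(1)},
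\]
which proves the first assertion.

Let $L=\lceil n^{H+\eps}\rceil$. For large $n$, we have $\bP[X_n\in B(L)]\ge1/2$. By symmetry of the transition probabilities,
\[
P_0[X_n\in B(L)]^2\le P_0[X_{2n}=0]\ |\cC\cap B(L)|.
\]
Hence $1/4\le\bP[X_{2n}=0]\ \EE^*|\cC\cap B(L)|$. The last factor is at most $L^{D+o(1)}$ by (H2).
\end{proof}

\subsection{Peaks}
Let $\nu=d+3$ and let $b$ be a large integer. In this subsection, w.o.p.\ refers to $b\to\infty$. For an integer $j>\nu$, we call $x$ a {\it $j$-peak} if $x\lr\partial B(x,b^j)$ and
\[
h(y)\le h(x)+b^{j-\nu}\quad\text{for every $y$ connected to $x$ inside }B(x,b^j).
\]
Let $A_\nu=\ZZ^d$ and, for $j>\nu$, let $A_j$ be the set of points which are $i$-peaks for all $\nu<i\le j$.

Counting the extremal points of large clusters is the classical way to obtain the universal half-plane arm exponents of percolation (see \cite{Nol}). Here we must also count the points that are only nearly extremal. The key fact is that many distant peaks are unlikely to have almost the same height.

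\begin{lem}\label{cover}
Assume (H1), (H3) and (H4). Fix $j>\nu$ and $\eta>0$. W.o.p., the $j$-peaks of $B(b^j)$ are covered by at most $b^\eta$ boxes of radius $b^{j-1}$.
\end{lem}

\begin{proof}
Put $s=b^j$, $t=b^{j-1}$, $w=b^{j-\nu}$ and $r=\lfloor t/(6\kappa+8)\rfloor$. Call $x$ a {\it local peak} if $x\lr\partial B(x,r)$ and $h(y)\le h(x)+w$ for every $y$ connected to $x$ inside $B(x,5r)$. Every $j$-peak is a local peak. For an interval $I$ of length $2w$, let $E(z,I)\in\cF(B(z,6r))$ be the event that $B(z,r)$ contains a local peak with height in $I$.

{\it Step 1: one peak at a given height.} Let $N$ be the maximal number of disjoint open paths of diameter at least $r$ in $B(z,3r)$. By (H4), $\EE[N]\le b^{o(1)}$. The local peaks of $B(z,2r)$ belong to at most $N$ components of the restriction of $\omega$ to $B(z,3r)$. Two of them in the same component have heights differing by at most $w$. Their heights are therefore covered by $N$ intervals of length $w$. Each of these intervals meets $I+mh(e)$ for at most $Cw$ integers $m$. By translation invariance,
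\[
(r+1)\,\PP[E(z,I)]=\sum_{m=0}^r\PP\big[E(z+me,\,I+mh(e))\big]\le Cw\,\EE[N].
\]
Since $w/r\le Cb^{-d-2}$, we get for large $b$, uniformly in $z$ and $I$,
\begin{equation}\label{onepeak}
\PP[E(z,I)]\le b^{-d-1}.
\end{equation}

{\it Step 2: several peaks at the same height.} Fix an integer $K$. Suppose that $B(s)$ contains $K$ $j$-peaks at mutual distances greater than $t$, whose heights differ by at most $w$. These heights lie in one of $O(b^\nu)$ intervals $I=[mw,(m+2)w]$, $m\in\ZZ$. The peaks lie in boxes $B(z_i,r)$, where each $z_i$ is one of the $O(b^d)$ points of $r\ZZ^d\cap B(2s)$. For $i\ne l$ we have $|z_i-z_l|>t-2r\ge6\kappa r+6r$. We can thus apply (H3) successively to the events $E(z_i,I)$. By \eqref{onepeak}, the probability that such peaks exist is at most
\[
C_K\,b^\nu\,\big(b^d\,b^{-d-1}\big)^K=C_K\,b^{\nu-K}.
\]
As $K$ is arbitrary, w.o.p.\ there is no such family with more than $b^{\eta/2}$ members.

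{\it Step 3: conclusion.} Cover $B(s)$ by a bounded number of boxes $B(z,s/8)$. Group the $j$-peaks of $B(z,s/8)$ according to their component in $B(z,s/2)$. Each such component contains a path of diameter at least $s/4$. By (H4), there are w.o.p.\ at most $b^{\eta/2}$ groups in total. Within a group the heights differ by at most $w$, because $B(z,s/2)\subset B(x,s)$ for $x\in B(z,s/8)$. By Step 2, a maximal family of $j$-peaks of $B(s)$ at mutual distances greater than $t$ has w.o.p.\ at most $b^\eta$ members. The boxes of radius $t$ centred at these points form the required covering.
\end{proof}

In the next proposition, it is essential that the power $c_0$ does not depend on $j$.

\begin{prop}\label{few}
Assume (H1)--(H4), and put $c_0=d\nu+1$. Fix $j\ge\nu$. As $b\to\infty$,
\begin{enumerate}
\item[(i)] $|A_j\cap B(b^j)|\le b^{c_0}$ w.o.p.;
\item[(ii)] $\PP^*[0\in A_j]\le b^{c_0-jD+o(1)}$;
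\item[(iii)] if $j>\nu$, then $\PP^*[0\text{ is a $j$-peak}]\le b^{-D+o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{cover} at the levels $j,j-1,\dots,\nu+1$, in all the translated boxes involved. W.o.p., $A_j\cap B(b^j)$ is covered by $b^{\eta j}$ boxes of radius $b^\nu$. Taking $\eta=1/(2j)$ gives (i).

By translation invariance,
\[
\PP[0\in A_j]=\frac{\EE|A_j\cap B(b^j)|}{|B(b^j)|}\le Cb^{c_0-jd}.
\]
The event $\{0\in A_j\}$ belongs to $\cF(B(b^j))$, so (H2) gives (ii).

Every $j$-peak $x$ satisfies $x\lr\partial B(x,b^{j-1})$. By Lemma \ref{cover} and the first part of (H2), the mean number of $j$-peaks in $B(b^j)$ is at most $b^{(j-1)D+o(1)}$. We deduce (iii) in the same way as (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix a small $\eps>0$ and take $b=\lceil n^\eps\rceil$. The constants $c_1,c_2,c_3$ below depend only on $d$, $D$ and $\zeta$. The constants $C$ may also depend on $\eps$. All inequalities are meant for large $n$.

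\subsection{The upper bound}
Let $J=\lceil H/\eps\rceil$, so that $n^H\le b^J\le Cbn^H$. We take $\eps$ small enough to have $J>\nu$. With $u=P_0[M_n\le a]$,
\begin{equation}\label{split}
F_a(n)\le\PP^*[0\in A_J]+\sum_{j=\nu+1}^J\EE^*\big[u;\ 0\in A_{j-1}\setminus A_j\big].
\end{equation}
By Proposition \ref{few}(ii), the first term is at most $b^{c_0+1}n^{-DH}$.

Fix $j\in\{\nu+1,\dots,J\}$, and put
\[
s=b^j,\qquad\rho=bs^\zeta,\qquad m=\lceil3/\zeta\rceil,\qquad\ell=b^{j+m}.
\]
Let $G$ be the event that $R(0,\partial B(\ell))\ge2\rho$ and that $R_{B(\kappa s)}(0,y)\le\rho$ for all $y$ connected to $0$ inside $B(s)$. Since $\ell^\zeta\ge b^2\rho$, (H5) shows that $G$ holds w.o.p.

Suppose that $G$ holds, that $\cC$ is infinite and that $0\in A_{j-1}\setminus A_j$. Then $0$ is not a $j$-peak, so it is connected inside $B(s)$ to a point $y$ with $h(y)>b^{j-\nu}$. The walk reaches $\{y\}\cup\partial B(\ell)$ before returning to $0$ with probability
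\[
\frac1{q\,R(0,\{y\}\cup\partial B(\ell))}\ge\frac1{q\rho}.
\]
It reaches $\partial B(\ell)$ before returning to $0$ with probability at most $1/(2q\rho)$. In the notation of Lemma \ref{records}, we thus have $P_0[T_y<\tau]\ge1/(2q\rho)$. As $b\ge2a$ for large $n$, this gives
\[
\Gamma\ge\frac{b^{j-\nu}-a}{2q\rho}\ge\frac{s^{1-\zeta}}{4q\,b^{\nu+1}} .
\]

The box $B(\ell)$ is covered by $Cb^{d(m+1)}$ boxes of radius $b^{j-1}$. By Proposition \ref{few}(i), w.o.p.\ $|A_{j-1}\cap B(\ell)|\le N:=b^{c_0+d(m+1)+1}$. We apply Lemma \ref{records} with $A=A_{j-1}$ and this $N$. Lemma \ref{displacement} gives $\bE[M_n]\le n^{H+o(1)}$. The exceptional probabilities are smaller than any power of $n$, and therefore
\begin{equation}\label{scale}
\EE^*\big[u;\ 0\in A_{j-1}\setminus A_j\big]\le b^{c_1}\,s^{\zeta-1}\,n^{H-1}.
\end{equation}

If $\zeta\le1$, then $s^{\zeta-1}\le1$. If $\zeta>1$, then $s^{\zeta-1}\le C(bn^H)^{\zeta-1}$, and
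\[
H(\zeta-1)+H-1=-DH .
\]
The sum in \eqref{split} has a bounded number of terms, so $F_a(n)\le b^{c_2}(n^{H-1}+n^{-DH})$. Since $\eps$ is arbitrary,
\begin{equation}\label{upper}
F_a(n)\le n^{-\theta+o(1)}.
\end{equation}

\subsection{Growth of the maximum}
We already know that $\bE[M_n]\le n^{H+o(1)}$. For the converse, put
\[
m'=\lceil(D+3)/\zeta\rceil,\qquad j=\lfloor H/\eps\rfloor-m',\qquad s=b^j,\qquad\rho=bs^\zeta,\qquad L=\lceil bn^H\rceil,
\]
with $\eps$ so small that $j>\nu$. By Proposition \ref{few}(iii), (H5) and (H2), the following holds with $\PP^*$-probability tending to $1$: there is a point $y$ with $h(y)>b^{j-\nu}$ and $R_{B(\kappa s)}(0,y)\le\rho$, and $|\cC\cap B(L)|\le bL^D$.

On this event, let $g_y$ be the Green function of the walk killed at $y$. It satisfies $g_y(0,x)=g_y(x,0)\le g_y(0,0)\le q\rho$. The mean time spent in $B(L)$ before $T_y$ is then at most $q\rho\,bL^D$. Since $s\le Cn^Hb^{-m'}$, Markov's inequality gives
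\[
P_0\Big[T_y>n,\ \max_{i\le n}|X_i|\le L\Big]\le\frac{q\rho\,bL^D}n\le Cb^{D+2-m'\zeta}\le\frac Cb .
\]
By Lemma \ref{displacement}, $\bP[\max_{i\le n}|X_i|>L]\to0$. Hence $\bP[M_n>b^{j-\nu}]\to1$, and $\bE[M_n]\ge n^{H-c_3\eps}$. We have proved that
\begin{equation}\label{maxgrowth}
\bE[M_n]=n^{H+o(1)}.
\end{equation}

\subsection{The lower bound}
Lemma \ref{universal}, together with \eqref{maxgrowth} and Lemma \ref{displacement}, shows that
\[
\sum_{i=0}^NF_0(i)\ge\max\big(N^H,N^{1-DH}\big)\,N^{-o(1)}=N^{1-\theta-o(1)}.
\]
Take $N=\lceil n^{1+\eps}\rceil$. Since $\theta<1$, the bound \eqref{upper} gives $\sum_{i\le n}F_0(i)\le n^{1-\theta+o(1)}$, which is negligible compared with the sum above. The sequence $F_0$ is non-increasing, so
\[
N\,F_0(n)\ge\sum_{n<i\le N}F_0(i)\ge N^{1-\theta-o(1)} .
\]
Thus $F_a(n)\ge F_0(n)\ge n^{-\theta(1+\eps)-o(1)}$ for every $\eps>0$. This completes the proof of Theorem \ref{main}.\qed

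\begin{rem}\label{strict}
Let $h$ be the first coordinate. Then $M_i-M_{i-1}\in\{0,1\}$, and the first inequality in \eqref{strictrec} is an equality. The probabilities $\bP[h(X_l)<0,\ 1\le l\le n]$ are non-increasing, and their partial sums are $\bE[M_n]=n^{H+o(1)}$. By the argument just given, they equal $n^{H-1+o(1)}$. The same holds for the simple walk, because the first step of the lazy walk is a move with probability at least $1/q$. So the strict constraint always has exponent $1-H$, and the weak constraint has a smaller exponent exactly when $\zeta>1$.
\end{rem}

\end{document}
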